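\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\WFR}{\operatorname{WFR}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[The Minkowski Problem for $C^1$ Surfaces]{The Minkowski Problem for $C^1$ Surfaces and the Fibers of the Square Root Normal Field Distance}
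\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The area measure of a closed surface records how its area is distributed over the normal directions. It determines a convex surface, and it is all that the square root normal field (SRNF) shape distance sees of a general one. This paper describes the set of all embedded $C^1$ surfaces with a given area measure. Every centered measure of full support on $S^2$ is attained exactly, in every isotopy class. A surface is a uniform limit of solutions if and only if its own area measure is smaller in the convex order, which is the analogue of the Nash--Kuiper theorem for the Minkowski problem. Moreover, shape space is a Hurewicz fibration over the space of these measures, and every fiber is both a deformation retract of the whole shape space and homeomorphic to it. These results address questions of Bauer, Hartman and Klassen on the degeneracy of the SRNF distance. They fail for $C^2$ surfaces.
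\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article is about the set of all closed surfaces that share a given area measure. In convex geometry this set is the solution set of the Minkowski problem once convexity is dropped. In elastic shape analysis it is a class of surfaces that the SRNF distance cannot tell apart. For embedded $C^1$ surfaces we determine when the set is nonempty, what its uniform closure is, what its homeomorphism type is, and how it varies with the measure. We first recall what is known in the two areas.

\subsection*{Background:}
The area measure $\mu_S$ of a closed surface $S\subset\R^3$ is the image of its surface area under the Gauss map. By the theorem of Minkowski, Alexandrov, Fenchel and Jessen, a measure on $S^2$ that has barycenter zero and is not concentrated on a great circle is the area measure of exactly one convex surface up to translation~\cite{Sch}. The companion problem is Weyl's, where the induced metric is prescribed. There Nash and Kuiper~\cite{Nash,Kui} discovered that the rigidity of convex surfaces gives way to complete flexibility in the class $C^1$: every short embedding is a uniform limit of isometric ones. For the area measure, the closest results known to us are those of Burago and Ivanov~\cite{BI} and of De Rosa, Lei and Young~\cite{DLY}. They hold in every dimension and codimension, and they produce polyhedral chains with multiplicities whose distribution of tangent planes approximates a given measure.

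The SRNF distance was introduced by Jermyn, Kurtek, Klassen and Srivastava~\cite{JKKS} for comparing unparametrized surfaces. Bauer, Hartman and Klassen~\cite{BHK} proved for piecewise linear surfaces that it is given by
\begin{equation}\label{eq:wfr}
d_{\operatorname{SRNF}}(S,S')=\WFR(\mu_S,\mu_{S'}),
\end{equation}
where $\WFR$ is the Wasserstein--Fisher--Rao distance of unbalanced optimal transport~\cite{CPSV,LMS}. They extended this to Lipschitz surfaces in~\cite{HBK}. The classes of surfaces at distance zero are therefore the fibers of the map $S\mapsto\mu_S$. Each closed embedded surface shares its measure with a convex one~\cite{BHK,HBK}, and Klassen and Michor~\cite{KM} found large families within certain fibers by sliding features along flat parts of a surface. The article~\cite{BHK} closes with the expectation that the fibers are in general infinite dimensional, and with two questions: whether their geometry depends on the measure, and whether shape space can be viewed as a fiber bundle over the space of measures.

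\subsection*{Contributions:}
Let $\cS$ be the space of closed connected embedded $C^1$ surfaces of a fixed genus, modulo translations. Let $\cM$ be the space of centered measures of full support on $S^2$, with the topology of the WFR distance. The area measure maps $\cS$ into $\cM$.

Our main result, Theorem~\ref{thm:main}, gives a continuous map $R:\cS\times\cM\to\cS$ such that
\[
\mu_{R(S,\nu)}=\nu\qquad\text{and}\qquad R(S,\mu_S)=S .
\]
Thus Minkowski's closing condition and full support are necessary and sufficient for a measure to be the area measure of a $C^1$ surface of any prescribed genus and knot type. The measure may be purely atomic, for example. It also follows that $\cS\to\cM$ is a Hurewicz fibration, that it is fiber homotopy equivalent to a product, and that $\cS$ deformation retracts onto each fiber; see Corollary~\ref{cor:fib}.

In Section~\ref{sec:fibers} we study the fibers. Theorem~\ref{thm:NK} is a Nash--Kuiper theorem with the optimal notion of shortness: a surface is a uniform limit of surfaces with area measure $\nu$ exactly when its area measure lies below $\nu$ in the convex order. The uniform closure of a fiber therefore determines the measure. The topology of a fiber, in contrast, is independent of the measure. By Theorem~\ref{thm:homeo} every fiber is a Hilbert manifold homeomorphic to $\cS$, and for spheres it is homeomorphic to $\ell^2$. For $C^2$ surfaces there is no such structure (Proposition~\ref{prop:C2}), although every SRNF ball of smooth surfaces still has the weak homotopy type of the whole smooth shape space (Corollary~\ref{cor:smooth}).

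The bundle question of~\cite{BHK} thus has a negative answer in the class $C^2$. In the class $C^1$ it has a positive answer in the sense of a fibration with homeomorphic fibers. We do not prove that this fibration is locally trivial.

The construction uses Nash's scheme of successive corrugations, see also~\cite{Gro}. In Nash's theorem the size of a corrugation is read off from the pointwise error in the metric. Here the constraint is nonlocal and the error is small only in the weak sense, yet it has to be removed by a perturbation that is small in $C^1$. Section~\ref{sec:measures} contains the statement about measures that makes this possible.

\section{Centered measures and a local convex order}\label{sec:measures}
In this section we introduce a relation between measures that describes the effect of corrugations of small slope. We then show that any two nearby measures satisfy this relation after a slight rescaling.

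\subsection{The space of measures}
Functions on $S^2$ are always extended to $\R^3$ as positively homogeneous functions of degree one. Such a function is \emph{sublinear} if the extension is convex. For a finite signed measure $\tau$ on $S^2$ we write $\pair\tau\varphi=\int\varphi\,d\tau$ and
\[
\|\tau\|=\sup\{\pair\tau\varphi:\ |\varphi|\le1\text{ and }\operatorname{Lip}\varphi\le 1\text{ on }S^2\}.
\]
We call $\tau$ \emph{centered} if it annihilates the linear functions, and we set
\[
\cM=\{\mu:\ \mu\text{ is a finite positive centered measure with }\supp\mu=S^2\}.
\]
This is a convex set. We give it the topology of weak convergence, which on positive measures is metrized both by $\|\cdot\|$ and by $\WFR$, see~\cite{LMS}.

All partitions of unity below are locally finite, with supports contained in the members of the given cover. We will often choose a large parameter $\lambda$, or a small parameter $1/\lambda$, by means of the following observation.

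\begin{lemma}\label{lem:select}
Let $Z$ be a metrizable space and let $C(z,\lambda)$ be a condition on $z\in Z$ and $\lambda\ge1$. Suppose that $C(z_j,\lambda_j)$ holds for all large $j$ whenever $z_j$ converges in $Z$ and $\lambda_j\to\infty$. Then there is a continuous function $\lambda(z)$ such that $C(z,\lambda(z))$ holds for all $z$.
\end{lemma}

\begin{proof}
Each point has a neighborhood $U$ and a number $\lambda_U$ such that $C$ holds on $U\times[\lambda_U,\infty)$. Average these numbers with a partition of unity. At each $z$ the average is at least as large as one of the $\lambda_U$ with $z\in U$.
\end{proof}

\subsection{Comparison of nearby measures}
For $\varphi\in C(S^2)$, $\delta>0$ and $u\in S^2$ let
\[
\varphi_\delta(u)=\inf\Big\{\sum_i t_i\,\varphi(u+z_i):\ t_i\ge0,\ \sum_it_i=1,\ z_i\perp u,\ |z_i|\le\delta,\ \sum_it_iz_i=0\Big\},
\]
where the sums are finite. The operation $\varphi\mapsto\varphi_\delta$ commutes with rotations and is Lipschitz in the supremum norm, so $\varphi_\delta$ is continuous. It also commutes with adding linear functions, and $\varphi_\delta$ decreases as $\delta$ increases.

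\begin{definition}
Let $\mu,\nu\in\cM$. We write $\mu\preceq\nu$ if $\pair\mu\psi\le\pair\nu\psi$ for all sublinear $\psi$. We write $\mu\preceq_\delta\nu$ if
\[
\pair\mu{\varphi_\delta}\le\pair\nu\varphi\qquad\text{for all }\varphi\in C(S^2).
\]
A centered signed measure $\tau$ is \emph{expanding} if $\pair\tau\psi>0$ for every sublinear $\psi$ that is not linear.
\end{definition}

The relation $\preceq$ is the classical convex order for measures on the sphere, also known as linear majorization. Every $\mu\in\cM$ is expanding. Indeed, a sublinear function that is not linear becomes nonnegative and not identically zero after subtracting a suitable linear function, and $\mu$ has full support. The main result of this section is the following.

\begin{theorem}\label{thm:gauge}
There are an open neighborhood $W$ of the diagonal in $\cM\times\cM$ and continuous functions $\Delta:W\to[0,\frac1{100}]$ and $\Theta:W\to(0,1]$ such that for all $(\mu,\nu)\in W$:
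\begin{enumerate}
\item $\Delta(\nu,\nu)=0$, $\ \|\mu-\nu\|\le\Delta(\mu,\nu)$, and $1-\Theta(\mu,\nu)\le\Delta(\mu,\nu)$;
\item if $\mu\ne\nu$, then $\Theta(\mu,\nu)^2\mu\preceq_{\Delta(\mu,\nu)}\nu$.
\end{enumerate}
\end{theorem}

The difficulty is that $\preceq_\delta$ is tested against all continuous functions, whereas $\|\mu-\nu\|$ controls only Lipschitz functions. The next lemma overcomes this by replacing a test function with its local convex envelopes.

\begin{lemma}\label{lem:key}
Let $\mu_j,\nu_j\in\cM$ both converge to $\mu\in\cM$. Suppose that there are $\epsilon_j>0$ with $\epsilon_j\to0$ and an expanding measure $\tau$ such that $\|\epsilon_j^{-1}(\nu_j-\mu_j)-\tau\|\to0$. Then for each $\delta>0$ we have $\mu_j\preceq_\delta\nu_j$ for all large $j$.
\end{lemma}

\begin{proof}
Fix $r\in(0,\pi/12)$ with $\tan 6r\le\delta$. Cover $S^2$ by finitely many open caps $D_i$ of radius $r$, and let $D_i'$ and $D_i''$ be the concentric open caps of radii $2r$ and $3r$. Choose Lipschitz functions $\chi_i\ge0$ with $\sum_i\chi_i=1$ and $\{\chi_i>0\}=D_i$. If the lemma is false, then along a subsequence there are continuous functions $\varphi=\varphi^j$ with $\pair{\nu_j}{\varphi}<\pair{\mu_j}{\varphi_\delta}$. We suppress the index $j$ on $\varphi$ and on the functions derived from it.

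\smallskip\noindent\textbf{Step 1 (Local envelopes).}
On the open convex cone $C_i$ over $D_i''$ define
\[
\psi_i(w)=\inf\Big\{\sum_k\varphi(w_k):\ w_k\in C_i,\ \sum_kw_k=w\Big\}.
\]
In every such decomposition $\sum_k|w_k|\le|w|/\cos3r$. Hence $\psi_i$ is finite, and it is convex and homogeneous on $C_i$. If $w=u\in D_i''$, then $t_k=w_k\cdot u$ and $z_k=w_k/t_k-u$ are admissible in the definition of $\varphi_\delta(u)$. Thus $\varphi_\delta\le\psi_i\le\varphi$ on $D_i''$. The function $g=\sum_i\chi_i\psi_i$ on $S^2$ therefore satisfies $\varphi_\delta\le g\le\varphi$, and so
\begin{equation}\label{eq:fail}
0\le\pair{\nu_j}{\varphi-g}<\pair{\mu_j-\nu_j}{g}.
\end{equation}
In particular $g$ is not linear. Subtracting a linear function from $\varphi$ subtracts it from $g$ and from every $\psi_i$, and preserves~\eqref{eq:fail}. After doing so and multiplying by a positive constant, we may assume that
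\begin{equation}\label{eq:norm}
1=\max_i\sup_{D_i}|\psi_i|\le\max_i\sup_{D_i}|\psi_i-\ell|\qquad\text{for all linear }\ell .
\end{equation}

\smallskip\noindent\textbf{Step 2 (Compactness).}
Now $|g|\le1$, so $\pair{\nu_j}{\varphi-g}$ is bounded by~\eqref{eq:fail}. For every nonempty open $O\subset S^2$ we have $\liminf\nu_j(O)\ge\mu(O)>0$. Hence $O$ contains a point at which $\varphi$ is less than a constant independent of $j$. Apply this to small neighborhoods of the vertices of a convex spherical polygon in $D_i''$ whose interior contains $\overline{D_i'}$. The resulting points span a cone containing $D_i'$, so $\psi_i$ is bounded above on $D_i'$ uniformly in $j$.

A convex function on a planar disc that is bounded above, and bounded below at the center, has a controlled Lipschitz constant on every smaller concentric disc. We apply this in the tangent plane at the center of $D_i$ and find that the $\psi_i$ are uniformly Lipschitz on $D_i$. Along a subsequence they converge uniformly on $D_i$ to functions $\bar\psi_i$. The functions $g$ are uniformly Lipschitz and converge uniformly to $\bar g=\sum_i\chi_i\bar\psi_i$.

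\smallskip\noindent\textbf{Step 3 (The limit).}
The right side of~\eqref{eq:fail} now equals $-\epsilon_j(\pair\tau{\bar g}+o(1))$. It follows that $\pair\tau{\bar g}\le0$ and that $\pair{\nu_j}{\varphi-g}\to0$. For $i\ne k$ we have
\[
\chi_i\chi_k|\psi_i-\psi_k|\le\chi_i(\varphi-\psi_i)+\chi_k(\varphi-\psi_k)\le\varphi-g ,
\]
so $\int\chi_i\chi_k|\bar\psi_i-\bar\psi_k|\,d\mu=0$. Since $\mu$ has full support, $\bar\psi_i=\bar\psi_k$ on $D_i\cap D_k$. Therefore $\bar g=\bar\psi_i$ on each $D_i$, and $\bar g$ is locally convex on $\R^3\setminus\{0\}$. It is then convex on all lines that miss the origin, and by continuity on all lines. By~\eqref{eq:norm} it is not linear. As $\tau$ is expanding we get $\pair\tau{\bar g}>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Fix $k\ge1$. We claim that each $\nu_0\in\cM$ has an open neighborhood $V$ and a number $\theta\in(1-2^{-k},1)$ with $\theta^2\mu\preceq_{2^{-k}}\nu$ for all $\mu,\nu\in V$. Otherwise, for all large $j$ the relation fails for $\theta^2=1-1/j$ and some $\mu_j,\nu_j$ within distance $j^{-2}$ of $\nu_0$. Then $j(\nu_j-(1-1/j)\mu_j)$ converges in norm to the expanding measure $\nu_0$, contrary to Lemma~\ref{lem:key}.

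The inequalities defining $\theta^2\mu\preceq_\delta\nu$ are linear in $\theta^2$. We may therefore average the numbers $\theta^2$ with a partition of unity in the variable $\nu$. Together with Lemma~\ref{lem:select} this gives continuous functions $\theta_k:\cM\to(1-2^{-k},1)$ and $r_k:\cM\to(0,2^{-k}]$ such that
\[
\|\mu-\nu\|\le r_k(\nu)\quad\Longrightarrow\quad\theta_k(\nu)^2\mu\preceq_{2^{-k}}\nu .
\]
We may assume $r_{k+1}\le r_k/2$. Let $W=\{(\mu,\nu):\|\mu-\nu\|<r_{10}(\nu)\}$. If $\|\mu-\nu\|=(1-s)r_k(\nu)+s\,r_{k+1}(\nu)$ with $k\ge10$ and $s\in[0,1]$, put
\[
\Theta(\mu,\nu)^2=(1-s)\,\theta_{k-1}(\nu)^2+s\,\theta_k(\nu)^2,\qquad\Delta(\mu,\nu)=2^{2-k-s}.
\]
On the diagonal put $\Theta=1$ and $\Delta=0$. Properties (1) and (2) hold because $2^{2-k-s}\ge2^{-(k-1)}$. The formulas for consecutive $k$ agree where both apply. Continuity at the diagonal follows since $\Delta\le2^{2-k}$ on the open set $\{\|\mu-\nu\|<r_k(\nu)\}$.
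\end{proof}

\section{The area measure map as a fibration}
In this section we prove the main result. We realize the relation $\preceq_\delta$ approximately by corrugations, continuously in parameters, and then iterate.

\subsection{Shape spaces of embedded surfaces}
Let $M$ be a smooth closed connected oriented surface, with an auxiliary Riemannian metric and area element $dx$. For a linear map $L:T_xM\to\R^3$ put $N(L)=Le_1\times Le_2$, where $e_1,e_2$ is a positive orthonormal basis. Let $\cE$ be the set of $C^1$ embeddings $f:M\to\R^3$ for which $N(df)$ points outward. It is open in $C^1(M,\R^3)$. The area measure of a $C^1$ map $f$ is given by
\[
\pair{\mu_f}\varphi=\int_M\varphi(N(df))\,dx .
\]
It depends continuously on $f$, it is centered by Stokes' theorem, and $\mu_{\theta f}=\theta^2\mu_f$. For $f\in\cE$ the Gauss map is continuous and surjective, so $\mu_f\in\cM$.

We measure a perturbation $v\in C^1(M,\R^3)$ of $f\in\cE$ by
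\[
[v]_f=\sup_{x\ne x'}\frac{|v(x)-v(x')|}{|f(x)-f(x')|}.
\]
Note that $|dv\,\xi|\le[v]_f\,|df\,\xi|$ for all tangent vectors $\xi$. If $[v]_f<1$, then $f+tv\in\cE$ for all $t\in[0,1]$.

Let $\Diff(M)$ be the group of orientation preserving $C^1$ diffeomorphisms. We consider the spaces
\[
\widehat\cS=\cE/\Diff(M),\qquad\cS=\widehat\cS/\text{translations},
\]
with their quotient topologies, and we regard the elements of $\widehat\cS$ as subsets of $\R^3$. Moving the area centroid to the origin identifies $\cS$ with a retract of $\widehat\cS$. Let $D(S,S')$ be the Hausdorff distance between the graphs of the outward unit normals $n_S$ and $n_{S'}$ in $\R^3\times S^2$. The following facts are standard, and we recall the argument for convenience.

\begin{lemma}\label{lem:shape}
The space $\widehat\cS$ is a separable topological manifold modeled on $C^1(M)$, its topology is induced by $D$, and $\cE\to\widehat\cS$ is a locally trivial principal $\Diff(M)$-bundle.
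\end{lemma}

\begin{proof}
Let $S=f_0(M)$, and choose a smooth vector field $X$ near $S$ with $X\cdot n_S>0$. For small $a$ its flow gives a $C^1$ diffeomorphism $\Gamma$ from $M\times(-a,a)$ onto a neighborhood of $S$. The maps $x\mapsto\Gamma(\gamma(x),h(\gamma(x)))$, with $\gamma\in\Diff(M)$, $h\in C^1(M)$ and $|h|<a$, form an open invariant subset of $\cE$, and $(\gamma,h)$ depends continuously on the map. This gives charts and local trivializations.

Convergence in a chart implies convergence for $D$. Conversely, let $D(S_j,S)\to0$. For large $j$ the surface $S_j$ lies in the image of $\Gamma$, and $X\cdot n_{S_j}>0$. Each flow segment crosses $S_j$ only outward, hence at most once. The projection $S_j\to M$ is thus an injective local diffeomorphism, so $S_j$ is the graph of a function $h_j$. Since points and normals converge, $h_j\to0$ in $C^1$.
\end{proof}

\subsection{The fibration theorem}
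For $\nu\in\cM$ let $\cS_\nu=\{S\in\cS:\mu_S=\nu\}$.

\begin{theorem}\label{thm:main}
There is a continuous map $R:\cE\times\cM\to\cE$ such that
\begin{equation}\label{eq:R}
\mu_{R(f,\nu)}=\nu\qquad\text{and}\qquad R(f,\mu_f)=f
\end{equation}
for all $f$ and $\nu$. It commutes with reparametrizations and translations, and so induces a continuous map $R:\cS\times\cM\to\cS$ with the same two properties.
\end{theorem}

\begin{corollary}\label{cor:fib}
The area measure map $\cS\to\cM$ has the following properties.
\begin{enumerate}
\item Every fiber $\cS_\nu$ is a strong deformation retract of $\cS$. In particular, the area measures of the surfaces in any one isotopy class are exactly the elements of $\cM$.
\item It is a Hurewicz fibration, and it is fiber homotopy equivalent to the projection $\cM\times\cS_\nu\to\cM$.
\item If $S_0$ and $S_1$ are isotopic, then every path in $\cM$ from $\mu_{S_0}$ to $\mu_{S_1}$ lifts to a path from $S_0$ to $S_1$.
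\end{enumerate}
\end{corollary}

\begin{proof}
For (1) use the deformation $R(S,(1-t)\mu_S+t\nu)$. A homotopy $H(y,t)$ in $\cM$ with initial lift $S_y$ lifts to $R(S_y,H(y,t))$. The maps $S\mapsto(\mu_S,R(S,\nu))$ and $(\mu,S)\mapsto R(S,\mu)$ are fiberwise homotopy inverse to each other, through the homotopies $R(R(S,(1-t)\mu_S+t\nu),\mu_S)$ and $R(R(S,(1-t)\nu+t\mu),\nu)$. This proves (2). For (3), lift the path $\nu_t$ to $R(S_t,\nu_t)$, where $S_t$ is any isotopy.
\end{proof}

\begin{remark}
The problem of lifting WFR geodesics to paths of surfaces is discussed in~\cite{BHK}. By~\eqref{eq:wfr} and part (3), every WFR geodesic that stays in $\cM$ lifts to a shortest path for the SRNF pseudo-distance, between any two isotopic surfaces over its endpoints.
\end{remark}

\subsection{Corrugations}
Let $\T^2=\R^2/\mathbb Z^2$. A \emph{pattern} $P$ consists of an open set $U\subset M$, a smooth local diffeomorphism $y:U\to\R^2$, and a smooth compactly supported map $w:U\times\T^2\to\R^3$. We put
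\[
v^\lambda(x)=\lambda^{-1}w(x,\lambda y(x)),\qquad B(x,s)=\partial_sw(x,s)\circ dy_x ,
\]
both extended by zero. Then $dv^\lambda_x=B(x,\lambda y(x))+O(1/\lambda)$. For every continuous function $G$ on $\operatorname{Hom}(TM,\R^3)$, the Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:avg}
\int_MG\big(x,B(x,\lambda y(x))\big)\,dx\longrightarrow\int_M\int_{\T^2}G\big(x,B(x,s)\big)\,ds\,dx\qquad(\lambda\to\infty).
\end{equation}
Accordingly we define a measure $m(f,P)$, which depends continuously on $f$, by
\[
\pair{m(f,P)}\varphi=\int_M\int_{\T^2}\varphi\big(N(df_x+B(x,s))\big)\,ds\,dx .
\]
We call $P$ \emph{$\delta$-admissible} for $f$ if $|B(x,s)\xi|<2\delta\,|df_x\xi|$ for all $x$, $s$ and $\xi\ne0$. This is an open condition on $(f,\delta)$.

The next lemma combines the duality argument of Kinderlehrer and Pedregal for gradient Young measures~\cite{KP} with the pyramid construction for scalar differential inclusions~\cite{Cel,Fri}.

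\begin{lemma}\label{lem:hull}
Let $f\in\cE$ and $\mu_f\preceq_\delta\nu$. Then $\nu$ is a limit of convex combinations of measures $m(f,P)$, where the patterns $P$ are $\delta$-admissible for $f$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem it suffices to show that $\inf_P\pair{m(f,P)}\varphi\le\pair{\mu_f}{\varphi_\delta}$ for each $\varphi\in C(S^2)$. Fix $\eta>0$ and $x_0\in M$. Let $u$ be the unit normal at $x_0$, and identify $u^\perp$ isometrically with $\R^2$. By Carath\'eodory's theorem three points suffice in the definition of $\varphi_\delta(u)$. After a small perturbation we obtain affinely independent $z_1,z_2,z_3\in u^\perp$ and weights $t_i>0$ with
\[
|z_i|\le\delta,\qquad\sum t_i=1,\qquad\sum t_iz_i=0,\qquad\sum t_i\varphi(u+z_i)<\varphi_\delta(u)+\eta .
\]

The function $p\mapsto\max(0,\min_i(1-z_i\cdot p))$ on $u^\perp$ is a pyramid over a bounded triangle. By Vitali's theorem we can fill the unit square, up to a null set, with disjoint positively homothetic copies of this triangle. Place the correspondingly rescaled pyramid over each copy and extend periodically. The result is a $\delta$-Lipschitz function on $\T^2$ whose gradient lies in $\{-z_1,-z_2,-z_3\}$ almost everywhere. The gradient has mean zero, so by affine independence it equals $-z_i$ on a set of measure $t_i$. Mollification gives a smooth function $\omega$ on $\T^2$ with
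\[
|\nabla\omega|\le\delta,\qquad\int_{\T^2}\varphi(u-\nabla\omega)\,ds<\varphi_\delta(u)+\eta .
\]

Choose smooth coordinates $y$ near $x_0$, with values in $u^\perp$, such that $dy_{x_0}=df_{x_0}$. Put $B(x,s)\xi=(\nabla\omega(s)\cdot dy_x\xi)\,u$. At $x_0$ we have $N(df+B)=|N(df)|\,(u-\nabla\omega(s))$. By continuity, on a small disc around $x_0$,
\[
|B\xi|<2\delta|df\,\xi|\quad(\xi\ne0),\qquad\int_{\T^2}\varphi(N(df+B))\,ds<\varphi_\delta(N(df))+\eta|N(df)| .
\]
Cover $M$ by finitely many such discs, with data $y_l,\omega_l,u_l$, and choose disjoint open subsets $U_l$ of the discs whose union $U$ has full measure. On $U_l$ let $y=y_l$ and $w(x,s)=\zeta(x)\omega_l(s)u_l$, where $\zeta\in C_c^\infty(U,[0,1])$. This pattern is $\delta$-admissible. If $\zeta=1$ outside a set of sufficiently small area, then $\pair{m(f,P)}\varphi\le\pair{\mu_f}{\varphi_\delta}+\eta\,\mu_f(S^2)+\eta$.
\end{proof}

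We now realize convex combinations by placing different patterns on interleaved stripes. The widths of the stripes can vary continuously, and this is what allows for parameters.

\begin{proposition}\label{prop:approx}
Let $Z$ be a metrizable space, and let $f_z\in\cE$, $\nu_z\in\cM$, $\delta(z)\in(0,\frac1{100}]$ and $\epsilon(z)>0$ depend continuously on $z\in Z$. Suppose that $\mu_{f_z}\preceq_{\delta(z)}\nu_z$ for all $z$. Then there is a continuous map $z\mapsto v_z\in C^1(M,\R^3)$ with
\begin{equation}\label{eq:approx}
[v_z]_{f_z}<3\delta(z),\qquad\sup|v_z|<\epsilon(z),\qquad\|\mu_{f_z+v_z}-\nu_z\|<\epsilon(z).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1 (Weights).}
At each point of $Z$, Lemma~\ref{lem:hull} gives a finite convex combination of measures $m(f_z,P)$, with admissible $P$, at distance less than $\epsilon(z)$ from $\nu_z$. The same patterns and coefficients work in a neighborhood of the point. Multiply the coefficients by a partition of unity. We obtain patterns $P_\alpha$ and a locally finite family of continuous functions $t_\alpha\ge0$ with sum $1$, such that $P_\alpha$ is $\delta(z)$-admissible for $f_z$ whenever $t_\alpha(z)>0$, and
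\begin{equation}\label{eq:weights}
\Big\|\sum_\alpha t_\alpha(z)\,m(f_z,P_\alpha)-\nu_z\Big\|<\epsilon(z).
\end{equation}
Order the indices totally and let $T_\alpha=\sum_{\beta<\alpha}t_\beta$. The intervals $I_\alpha(z)=[T_\alpha(z),T_\alpha(z)+t_\alpha(z))$ partition $[0,1)$.

\smallskip\noindent\textbf{Step 2 (Stripes).}
Fix a Morse function $h$ on $M$, and let $h_\Lambda(x)\in[0,1)$ be the fractional part of $\Lambda h(x)$. For $F\in L^1(M)$ the image of $F\,dx$ under $h$ has an integrable density $\kappa$. Its image under $h_\Lambda$ then has the density $a\mapsto\Lambda^{-1}\sum_{n\in\mathbb Z}\kappa((a+n)/\Lambda)$. As $\Lambda\to\infty$ this converges in $L^1(0,1)$ to the constant $\int\kappa$, as one sees first for $\kappa\in C_c(\R)$ and then by approximation. Hence, uniformly over Borel sets $I\subset[0,1)$,
\begin{equation}\label{eq:equi}
\int_{h_\Lambda^{-1}(I)}F\,dx\longrightarrow|I|\int_MF\,dx .
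\end{equation}

Choose a smooth $\rho:\R\to[0,1]$ with $\rho=0$ on $(-\infty,1]$ and $\rho=1$ on $[2,\infty)$, and put
\[
\chi_\alpha^{z,\Lambda}=\rho\big(\Lambda(h_\Lambda-T_\alpha(z))\big)\,\rho\big(\Lambda(T_\alpha(z)+t_\alpha(z)-h_\Lambda)\big).
\]
These functions vanish near the jumps of $h_\Lambda$. They are therefore smooth on $M$ and depend continuously on $(z,\Lambda)$ in $C^1(M)$. Their supports are pairwise disjoint, and $\chi_\alpha^{z,\Lambda}=0$ if $t_\alpha(z)=0$. Define a measure $m^{z,\Lambda}$ by
\[
\pair{m^{z,\Lambda}}\varphi=\int_M\int_{\T^2}\varphi\Big(N\Big(df_z+\sum_\alpha\chi_\alpha^{z,\Lambda}B_\alpha\Big)\Big)\,ds\,dx .
\]
Let $z_j\to z$ and $\Lambda_j\to\infty$. Only finitely many $\alpha$ are involved. By~\eqref{eq:equi} with $F=1$, the function $\chi_\alpha^{z_j,\Lambda_j}$ agrees with the indicator function of $h_{\Lambda_j}^{-1}(I_\alpha(z))$ outside a set whose area tends to zero. Applying~\eqref{eq:equi} to $F=\int_{\T^2}\varphi(N(df_z+B_\alpha))\,ds$, we find
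\[
m^{z_j,\Lambda_j}\longrightarrow\sum_\alpha t_\alpha(z)\,m(f_z,P_\alpha).
\]
By~\eqref{eq:weights} and Lemma~\ref{lem:select} there is a continuous function $\Lambda(z)$ with $\|m^{z,\Lambda(z)}-\nu_z\|<\epsilon(z)$. We fix it and write $\chi_\alpha^z=\chi_\alpha^{z,\Lambda(z)}$.

\smallskip\noindent\textbf{Step 3 (Frequency).}
The map $v^{z,\lambda}=\sum_\alpha\chi_\alpha^z\,v_\alpha^\lambda$ depends continuously on $(z,\lambda)$ in $C^1(M,\R^3)$. Let $z_j\to z$ and $\lambda_j\to\infty$, and write $v_j=v^{z_j,\lambda_j}$ and $f_j=f_{z_j}$. Then, uniformly on $M$,
\[
v_j\to0,\qquad dv_j=\sum_\alpha\chi_\alpha^z(x)\,B_\alpha(x,\lambda_jy_\alpha(x))+o(1).
\]
The terms have disjoint supports, so we may apply~\eqref{eq:avg} to each of them separately. This gives $\mu_{f_j+v_j}\to m^{z,\Lambda(z)}$. By admissibility we also have $|dv_j\,\xi|\le(2\delta(z)+o(1))\,|df_j\,\xi|$.

It follows that $\limsup\,[v_j]_{f_j}\le2\delta(z)$. To see this, consider the quotient defining $[v_j]_{f_j}$ along pairs $x_j\ne x_j'$. If their distance stays bounded below, the quotient tends to zero because $v_j\to0$. If their distance tends to zero, integrate $dv_j$ along the shortest geodesic between them. Since $f_j\to f_z$ in $C^1$, the image of this geodesic under $f_j$ has length $(1+o(1))|f_j(x_j)-f_j(x_j')|$, and the quotient is at most $2\delta(z)+o(1)$.

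Thus $v_j$ satisfies the inequalities~\eqref{eq:approx} at $z_j$ for all large $j$. Lemma~\ref{lem:select} provides a continuous function $\lambda(z)$ for which $v_z=v^{z,\lambda(z)}$ has the required properties.
\end{proof}

\subsection{Exact solutions}
Let $W,\Delta,\Theta$ be as in Theorem~\ref{thm:gauge}, and let
\[
\mathcal W=\{(f,\nu)\in\cE\times\cM:(\mu_f,\nu)\in W\}.
\]
The size of the correction in the next proposition depends on the measures and not on the modulus of continuity of $df$. This uniformity is what makes the iteration converge.

\begin{proposition}\label{prop:exact}
There is a continuous map $\Psi:\mathcal W\to\cE$ with $\mu_{\Psi(f,\nu)}=\nu$ such that, with $\delta=\Delta(\mu_f,\nu)$,
\begin{equation}\label{eq:exact}
[\Psi(f,\nu)-f]_f\le10\delta,\qquad\sup|\Psi(f,\nu)-f|\le10\delta\,(1+\sup|f|).
\end{equation}
In particular $\Psi(f,\mu_f)=f$.
\end{proposition}

\begin{proof}
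Let $Z\subset\mathcal W$ be the open set on which $\delta>0$, and write $\theta=\Theta(\mu_f,\nu)$. By Lemma~\ref{lem:select} there is a continuous function $\epsilon$ on $Z$, with $0<\epsilon\le\delta$, such that every $\mu\in\cM$ with $\|\mu-\nu\|\le\epsilon$ satisfies $(\mu,\nu)\in W$ and $\Delta(\mu,\nu)\le\delta/2$. Since $\mu_{\theta f}=\theta^2\mu_f\preceq_\delta\nu$, Proposition~\ref{prop:approx} applies to the family $\theta f$ and yields a perturbation $v$. Put $F(f,\nu)=\theta f+v$ on $Z$, and $F(f,\nu)=f$ where $\delta=0$. Then
\[
[F(f,\nu)-f]_f\le4\delta,\qquad\sup|F(f,\nu)-f|\le\delta(1+\sup|f|),\qquad\Delta(\mu_{F(f,\nu)},\nu)\le\delta/2 .
\]
The first two bounds show that $F$ takes values in $\cE$ and is continuous also at the points where $\delta=0$.

Let $f_0=f$ and $f_{k+1}=F(f_k,\nu)$. The numbers $\delta_k=\Delta(\mu_{f_k},\nu)$ satisfy $\delta_k\le2^{-k}\delta$, and
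\[
1+[f_{k+1}-f]_f\le(1+4\delta_k)(1+[f_k-f]_f),\qquad1+\sup|f_{k+1}|\le(1+\delta_k)(1+\sup|f_k|).
\]
Since $e^{8\delta}-1\le10\delta$, every $f_k$ satisfies the bounds~\eqref{eq:exact}. Moreover $\|f_{k+1}-f_k\|_{C^1}\le C2^{-k}(1+\|f\|_{C^1})$ with an absolute constant $C$. So $f_k$ converges in $C^1$, locally uniformly on $\mathcal W$, to a continuous limit $\Psi(f,\nu)$ that satisfies~\eqref{eq:exact}. The limit lies in $\cE$ because $10\delta<1$. Its area measure is $\nu$ because $\|\mu_{f_k}-\nu\|\le\delta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1 (A map with the properties~\eqref{eq:R}).}
For $(f,\nu)\in\cE\times\cM$ put $\mu(t)=(1-t)\mu_f+t\nu$, $t\in[0,1]$. The segment is compact and $W$ is open. By Lemma~\ref{lem:select} there is therefore a continuous function $\eta(f,\nu)>0$ with $(\mu(t),\mu(t'))\in W$ whenever $|t-t'|\le\eta$. Define
\[
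f_0=f,\qquad f_k=\Psi\big(f_{k-1},\,\mu(\min\{k\eta,1\})\big).
\]
Each $f_k$ is continuous in $(f,\nu)$, and the sequence is constant once $k\eta\ge1$. Its final value $R_0(f,\nu)$ is thus continuous, and it satisfies~\eqref{eq:R}.

\smallskip\noindent\textbf{Step 2 (Equivariance).}
We patch as in Hurewicz's uniformization theorem~\cite{Hur}. By Lemma~\ref{lem:shape} there are an open cover $U_1,U_2,\dots$ of $\widehat\cS$, continuous sections $\sigma_k:U_k\to\cE$, and a subordinate partition of unity $t_k$. Given $(f,\nu)$, let $S=f(M)$ and $\nu_k=\mu(t_1(S)+\dots+t_k(S))$. If $S\in U_k$, let $\gamma_k=f^{-1}\circ\sigma_k(S)\in\Diff(M)$. Put $g_0=f$ and
\[
g_k=\begin{cases}R_0(g_{k-1}\circ\gamma_k,\nu_k)\circ\gamma_k^{-1}&\text{if }S\in U_k,\\ g_{k-1}&\text{if }S\notin\supp t_k.\end{cases}
\]
By induction $\mu_{g_k}=\nu_k$, and by~\eqref{eq:R} the two formulas agree where both apply. Hence $g_k$ is continuous in $(f,\nu)$. Replacing $f$ by $f\circ\gamma$ replaces $\gamma_k$ by $\gamma^{-1}\circ\gamma_k$, and so it replaces $g_k$ by $g_k\circ\gamma$. By local finiteness the sequence has a continuous final value $R_1(f,\nu)$, which satisfies~\eqref{eq:R} and commutes with reparametrizations. Finally, let $c(f)$ be the area centroid and put $R(f,\nu)=R_1(f-c(f),\nu)+c(f)$. This map also commutes with translations. It descends continuously to $\cS\times\cM$ because the quotient map $\cE\to\cS$ is open.
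\end{proof}

\begin{remark}
The same proof applies to closed hypersurfaces in $\R^d$, $d\ge3$, with simplices in place of triangles and $\theta^{d-1}$ in place of $\theta^2$. The construction of $R_0$ also applies to $C^1$ immersions of a surface of genus different from one. Their Gauss maps have nonzero degree and so are surjective, and one replaces $[v]_f$ by $\sup|dv\,\xi|/|df\,\xi|$. Applying $R_0$ to Smale's eversion~\cite{Sma} turns the round sphere inside out through $C^1$ immersions that all have its area measure.
\end{remark}

\section{The surfaces with a given area measure}\label{sec:fibers}
In this section we determine the uniform closure and the homeomorphism type of a fiber, and then compare with surfaces of higher regularity.

\subsection{A Nash--Kuiper theorem for the Minkowski problem}

\begin{theorem}\label{thm:NK}
For $f\in\cE$ and $\nu\in\cM$ the following are equivalent.
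\begin{enumerate}
\item The embedding $f$ is a uniform limit of embeddings $g\in\cE$ with $\mu_g=\nu$.
\item $\mu_f\preceq\nu$.
\end{enumerate}
In this case the embeddings $g$ can be chosen isotopic to $f$.
\end{theorem}

\begin{proof}
Assume (2). For $\theta\in(0,1)$ the measure $\nu-\mu_{\theta f}=(\nu-\mu_f)+(1-\theta^2)\mu_f$ is expanding. Since $\theta f\to f$ as $\theta\to1$, we may assume that $\tau=\nu-\mu_f$ is expanding. Put $\mu(t)=\mu_f+t\tau\in\cM$ for $t\in[0,1]$, and let $\delta=\frac1{100}$. There is an integer $n$ such that for all $0\le k<n$ and $\mu\in\cM$,
\[
\|\mu-\mu(k/n)\|\le n^{-2}\quad\Longrightarrow\quad\mu\preceq_\delta\mu((k+1)/n).
\]
Indeed, a sequence of counterexamples with $n\to\infty$ would have a subsequence along which $k/n$ converges, and this would contradict Lemma~\ref{lem:key}.

Fix such an $n$ and let $0<\epsilon\le n^{-2}$. Apply Proposition~\ref{prop:approx} $n$ times, with $Z$ a point and with the targets $\mu(1/n),\mu(2/n),\dots,\mu(1)=\nu$. We obtain an embedding $f'$ isotopic to $f$, with $\sup|f'-f|\le n\epsilon$ and $\|\mu_{f'}-\nu\|\le\epsilon$. For small $\epsilon$ the embedding $g=\Psi(f',\nu)$ is defined. It is isotopic to $f$ and has area measure $\nu$. By~\eqref{eq:exact} it converges uniformly to $f$ as $\epsilon\to0$.

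The converse is a case of Reshetnyak's lower semicontinuity theorem~\cite{Res}, and the argument is short. A sublinear function $\psi$ is the support function of a compact convex set $K$. Let $\Omega_g$ be the region enclosed by $g(M)$. If $X:\R^3\to K$ is smooth and $\mu_g=\nu$, then
\[
\int_{\Omega_g}\operatorname{div}X=\int_{g(M)}X\cdot n\,dA\le\pair\nu\psi .
\]
The indicator function of $\Omega_g$ is the winding number of $g$. As $g\to f$ uniformly, it converges to that of $\Omega_f$ at every point outside $f(M)$. Hence $\int_{f(M)}X\cdot n\,dA\le\pair\nu\psi$. With a partition of unity we can choose $X$ so that $X\cdot n$ is uniformly as close as we like to $\psi(n)$ on $f(M)$. This gives (2).
\end{proof}

\begin{corollary}
Given any $f\in\cE$ and $\nu\in\cM$, every sufficiently small dilate of $f$ is a uniform limit of embeddings with area measure $\nu$. The uniform closure of $\{g\in\cE:\mu_g=\nu\}$ determines $\nu$.
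\end{corollary}

\begin{proof}
It suffices to test $\preceq$ on the nonnegative sublinear functions with maximum $1$ on $S^2$. These form a compact set, on which $\pair\nu\cdot$ has a positive minimum. So $t^2\mu_f\preceq\nu$ for small $t$. If $\nu$ and $\nu'$ give the same closure, then $\nu\preceq\nu'\preceq\nu$, because both fibers are nonempty. Differences of sublinear functions are dense in $C(S^2)$, so $\nu=\nu'$.
\end{proof}

\subsection{The homeomorphism type of a fiber}

\begin{theorem}\label{thm:homeo}
For every $\nu\in\cM$ the fiber $\cS_\nu$ is a topological manifold modeled on $\ell^2$, and it is homeomorphic to $\cS$. If $M=S^2$, then $\cS_\nu$ is homeomorphic to $\ell^2$.
\end{theorem}

We use two classical results. Toru\'nczyk's theorem~\cite{Tor} says that a separable, completely metrizable absolute neighborhood retract (ANR) $X$ is an $\ell^2$-manifold if it has the following approximation property: for every open cover $\mathcal U$ of $X$ and every sequence of maps $g_k:[0,1]^k\to X$ there are maps $g_k'$, each $\mathcal U$-close to $g_k$, whose images form a discrete family. The theorem of Henderson and Schori~\cite{HS} says that homotopy equivalent $\ell^2$-manifolds are homeomorphic.

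\begin{proof}
Let $X$ be $\cS_\nu$ or $\cS$, viewed as a subset of $\widehat\cS$. By Lemma~\ref{lem:shape} the space $\widehat\cS$ is a separable metrizable Banach manifold, hence a completely metrizable ANR. By Corollary~\ref{cor:fib} the set $X$ is a retract of it, so $X$ is a separable, completely metrizable ANR as well. To check the approximation property, choose a continuous function $\epsilon:X\to(0,1]$ such that the $D$-ball of radius $\epsilon(S)$ around each $S$ lies in a member of $\mathcal U$. Put
\[
\osc(S,r)=\sup\{|n_S(p)-n_S(p')|:\ p,p'\in S,\ |p-p'|\le r\}.
\]
If $S_j$ converges in $\widehat\cS$ and $r_j\to0$, then $\osc(S_j,r_j)\to0$.

\smallskip\noindent\textbf{Claim.} For every map $g:[0,1]^k\to X$ and every $r>0$ there is a map $g':[0,1]^k\to X$ such that, for all $z$,
\[
D(g'(z),g(z))<\epsilon(g(z)),\qquad\osc(g'(z),r)\ge\epsilon(g(z))/4 .
\]

To prove this we add a small bump. Lift $g$ to a continuous family $f_z\in\cE$, and let $a(z)=\epsilon(g(z))/2$. Fix $x_0\in M$, coordinates $y$ centered at $x_0$, and a nonzero $\beta\in C_c^\infty(\R^2)$. Let $u_z$ be the unit normal of $f_z$ at $x_0$, and put
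\[
v_z(x)=\lambda^{-1}b(z)\,\beta(\lambda y(x))\,u_z .
\]
Here $b(z)>0$ is chosen so that the slopes $p_z(s)\in u_z^\perp$, defined by $p_z(s)\cdot df_z\,\xi=b(z)\,d\beta_s(dy\,\xi)$ for $\xi\in T_{x_0}M$, satisfy $\max_s|p_z(s)|=a(z)$. The function $b$ is continuous.

As $\lambda\to\infty$ the following statements hold uniformly in $z$. We have $v_z\to0$ uniformly and, as in Step~3 of Proposition~\ref{prop:approx}, $[v_z]_{f_z}\le a(z)+o(1)<1$. The support of $v_z$ shrinks to $x_0$, so the area measure and the centroid of $f_z+v_z$ tend to those of $f_z$. On this support the unit normal is $(u_z-p_z(s))/|u_z-p_z(s)|+o(1)$, where $s=\lambda y(x)$. It therefore differs from the normal of $f_z$ by at most $a(z)+o(1)$, and it takes two values at distance at least $\frac45a(z)-o(1)$ from each other.

If $X=\cS_\nu$, replace $f_z+v_z$ by $\Psi(f_z+v_z,\nu)$. By~\eqref{eq:exact} this is a change of size $o(1)$ in $C^1$. Finally move the centroid back to the origin, which is a translation of size $o(1)$. For large $\lambda$ the resulting surfaces $g'(z)$ satisfy the claim.

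\smallskip
We now construct the maps $g_k'$ inductively. Choose $r_k\le1/k$ so small that $\osc(\cdot,r_k)<\frac14\min\epsilon\circ g_k$ on the compact images of $g_1',\dots,g_{k-1}'$, and apply the claim to $g_k$ and $r_k$. The images of the $g_k'$ are then pairwise disjoint. Suppose that $g_{k_j}'(z_j)\to S\in X$ with $k_j\to\infty$. Then $\osc(g_{k_j}'(z_j),r_{k_j})\to0$, so $\epsilon(g_{k_j}(z_j))\to0$. It follows that $g_{k_j}(z_j)\to S$ and $\epsilon(S)=0$, which is impossible. The images thus form a locally finite family of disjoint compact sets, which is discrete.

Hence $\cS_\nu$ and $\cS$ are $\ell^2$-manifolds. They are homotopy equivalent by Corollary~\ref{cor:fib}, and therefore homeomorphic.

For $M=S^2$, Hatcher's theorem~\cite{Hat} states that the space of smoothly embedded spheres in $\R^3$ is contractible. The inclusions of smooth into $C^1$ embeddings, and of smooth into $C^1$ diffeomorphisms, are weak homotopy equivalences, see~\cite{Pal}. Comparing the homotopy sequences of the two principal bundles shows that $\widehat\cS$ is weakly contractible. Being an ANR it is contractible, and so is its retract $\cS_\nu$. Thus $\cS_\nu$ is homeomorphic to $\ell^2$.
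\end{proof}

\subsection{Surfaces of higher regularity}
The SRNF distance was originally defined for smooth surfaces. For these the fibration theorem has the following consequence.

\begin{corollary}\label{cor:smooth}
In the shape space of smooth embedded surfaces with the $C^\infty$ topology, the inclusion of any open SRNF ball is a weak homotopy equivalence.
\end{corollary}

\begin{proof}
By~\eqref{eq:wfr} the ball is the preimage of an open WFR ball $V\subset\cM$, with center $\nu$ say. The set $V$ is convex because $\WFR^2$ is convex~\cite{CPSV,LMS}. So the homotopy $R(f,(1-t)\mu_f+t\nu)$ retracts both $\cE$ and the open set $\cE_V=\{f\in\cE:\mu_f\in V\}$ onto $\{f\in\cE:\mu_f=\nu\}$. Thus $\cE_V\subset\cE$ is a homotopy equivalence. Every open subset of $C^1(M,\R^3)$ is weakly equivalent, by inclusion, to its set of smooth elements~\cite{Pal}. The inclusion therefore remains a weak equivalence for smooth embeddings. The homotopy sequence of the principal bundle over the smooth shape space completes the proof.
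\end{proof}

The fibers themselves behave quite differently as soon as the curvature is continuous.

\begin{proposition}\label{prop:C2}
Let $S$ be a closed connected embedded $C^2$ surface whose area measure has a bounded density with respect to the spherical measure $\sigma$. Then $S$ is convex with positive curvature, and it is the only such $C^2$ surface with this area measure, up to translation.
\end{proposition}

\begin{proof}
Let $\mu_S\le C\sigma$, and let $K$ be the Gauss curvature. For compact $U\subset S$ the area formula gives
\[
\operatorname{area}(U)\le\mu_S(n_S(U))\le C\sigma(n_S(U))\le C\int_U|K|\,dA .
\]
Hence $|K|\ge1/C$ everywhere. As $K$ is continuous and positive somewhere, it is positive everywhere. By Hadamard's theorem $S$ is convex, and uniqueness in the Minkowski problem~\cite{Sch} applies.
\end{proof}

In this situation the density is $1/K\circ n_S^{-1}$, which is continuous. So for $C^2$ surfaces of any genus the area measure map is not onto the convex set $\cM$, and it is not a fibration over $\cM$. For spheres it is not a fiber bundle over its image either. The fiber over $\sigma$ is a single point, whereas the examples of~\cite{KM} give fibers with infinitely many smooth points. Continuity of the curvature cannot be weakened to boundedness in Proposition~\ref{prop:C2}, as the following example shows.

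\begin{example}\label{ex:C11}
Consider a surface of revolution whose profile $(r(s),z(s))$ starts on the axis and satisfies $r'=-\sin\phi$ and $z'=\cos\phi$. The angle $\phi$ is then the latitude of the normal. Let $\phi$ increase from $-\pi/2$ to $\pi/6$, decrease to $-\pi/6$, and increase to $\pi/2$, according to the rule
\[
r\,ds=w\cos\phi\,|d\phi|,\qquad w=\tfrac13\ \text{ for }|\phi|<\tfrac\pi6,\qquad w=1\ \text{ otherwise}.
\]
Then $d(r^2)=\pm w\,d(\cos^2\phi)$, with the sign of $d\phi/ds$. It follows that $r=\cos\phi$ where $|\phi|\ge\pi/6$, and that $r^2\ge2/3$ elsewhere. Since $z$ increases and $d\phi/ds$ is bounded, we obtain an embedded non-convex sphere of class $C^{1,1}$. Each latitude is covered with total weight one, so its area measure is $\sigma$.
\end{example}

\section{Conclusion}
Without convexity, the Minkowski problem is completely flexible in the class $C^1$. The closing condition and full support are the only obstructions to existence, and the convex order is the only obstruction to uniform approximation. For shape analysis this means that each class of $C^1$ surfaces at SRNF distance zero carries the entire topology of shape space and approximates every shape up to scale.

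\medskip\noindent\textbf{Open Questions and Future Work:}
The first remaining question is whether the fibration $\cS\to\cM$ is locally trivial. A natural route would be a fiberwise version of the argument for Theorem~\ref{thm:homeo}. The second concerns regularity. A surface whose normal is $\alpha$-H\"older gives mass at least $cr^{2/\alpha}$ to every small cap of radius $r$, so no H\"older regularity of the normal is possible for general $\nu\in\cM$. For measures with a smooth positive density, Proposition~\ref{prop:C2} and Example~\ref{ex:C11} leave open whether Theorem~\ref{thm:NK} holds with solutions of class $C^{1,1}$.

\end{document}
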